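\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{coro*}{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\newtheorem*{thrm1}{Theorem 1}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}
\newtheorem*{propA}{Property A}

\numberwithin{equation}{section}

\newcommand{\BKL}[1]{B_{#1}^{+*}}
\newcommand{\inv}{^{-1}}
\newcommand{\SL}[1]{<^*_{#1}}
\newcommand{\ShortLex}{\mathtt{ShortLex}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The ordering of dual braid monoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fromentin showed that, through the $\phi_n$-splitting, the Dehornoy ordering of the dual braid monoid on $n$ strands is the $\ShortLex$-extension of the ordering on $n-1$ strands. We prove this theorem by one short double induction, with no analysis of normal words. The only results quoted are the standard Garside properties of the monoid and the fact that $\sigma$-positive braids are nontrivial. The linearity of the braid ordering and the ordinal type of the monoid are obtained as consequences.
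\end{abstract}

\maketitle

The braid group~$B_n$ carries a left-invariant linear ordering~$<$, discovered by Dehornoy~\cite{Deh94}. By a theorem of Laver~\cite{Laver}, it well-orders both the positive braid monoid~$B_n^+$ and the larger dual braid monoid~$\BKL n$ of Birman, Ko, and Lee~\cite{BKL}. Laver's theorem does not say what these well-orderings look like.

For~$\BKL n$, an answer was given by Fromentin~\cite{F:WO}. Let $\phi_n$ be conjugation by the Garside element of~$\BKL n$. Given~$\beta$ in~$\BKL n$, remove its greatest right-divisor~$\beta_1$ in~$\BKL{n-1}$, apply~$\phi_n\inv$ to what is left, and repeat until nothing remains. This writes $\beta$ as
\[
\phi_n^{b-1}(\beta_b)\cdots\phi_n(\beta_2)\,\beta_1,
\]
and $(\beta_b,\dots,\beta_1)$ is the \emph{$\phi_n$-splitting} of~$\beta$. Our purpose is to give a short proof of the main theorem of~\cite{F:WO}.

\begin{thrm1}
Let $n\ge3$, and let $\beta,\gamma$ be braids of~$\BKL n$ with $\phi_n$-splittings $(\beta_b,\dots,\beta_1)$ and $(\gamma_c,\dots,\gamma_1)$. Then $\beta<\gamma$ holds if and only if either $b<c$, or $b=c$ and there is an index~$t$ with $\beta_t<\gamma_t$ and $\beta_k=\gamma_k$ for all $k>t$.
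\end{thrm1}

The recursion starts at~$\BKL2$, which consists of the nonnegative powers of~$\sigma_1$ ordered by their exponents.

\begin{coro*}
For $n\ge2$, the set $(\BKL n,<)$ is well-ordered, of type~$\omega^{\omega^{n-2}}$.
\end{coro*}

As in~\cite{F:WO}, neither Laver's theorem nor the linearity of~$<$ is assumed. So the argument also proves that each nontrivial braid is $\sigma$-positive or $\sigma$-negative (Property~C). Moreover, we obtain the Corollary without using the order type of~$B_n^+$.

We know of two earlier proofs of Theorem~1. The original one compares braids with a family of separators. It rests on the study of rotating normal words made in~\cite{F:SR}, which involves ladders, dangerous words, walls, and a reversing algorithm. Ito~\cite{Ito} treats all finite Thurston type orderings, by following the action of normal words on curve diagrams. The analogous theorem for~$B_n^+$ is derived in~\cite{Deh08} from Burckel's transfinite induction~\cite{Burckel}. Fromentin and Paris~\cite{FP} simplified the algorithm of~\cite{F:SR}, but they take the $\ShortLex$ description of the ordering as known.

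We borrow two ideas from~\cite{F:WO}. The first is to define an ordering by the rule of Theorem~1 and to show that it is included in~$<$. The second is to strengthen the induction hypothesis by recording how a $\sigma$-positive expression of~$\beta\inv\gamma$ ends. What is new is that we record much less, namely a parabolic subgroup containing the part of the expression after the last~$\sigma_{n-1}$. By an easy comparison (Lemma~\ref{L:Parabolic}), the induction hypothesis for $n-1$ strands then disposes of this part. This replaces the separators and all of the word combinatorics.

Section~\ref{S:Framework} collects the definitions and the quoted results. Section~\ref{S:Rotating} introduces the rotating ordering and reduces Theorem~1 to one implication. The induction is carried out in Section~\ref{S:Key}, and the implication is deduced in Section~\ref{S:Proof}.

\section{The framework}
\label{S:Framework}

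The group~$B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$, subject to $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\ge2$ and $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ for $|i-j|=1$. We view $B_{n-1}$ as a subgroup of~$B_n$.

\subsection{The Dehornoy ordering}

\begin{defi}
A braid is \emph{$\sigma_i$-positive} if it is represented by a word in the letters $\sigma_1^{\pm1},\dots,\sigma_{i-1}^{\pm1},\sigma_i$ in which $\sigma_i$ occurs. It is \emph{$\sigma$-positive} if it is $\sigma_i$-positive for some~$i$, and \emph{$\sigma$-negative} if its inverse is $\sigma$-positive. We write $\beta<\gamma$ when $\beta\inv\gamma$ is $\sigma$-positive. We denote by~$N_n$ the submonoid of~$B_n$ generated by~$B_{n-1}$ and~$\sigma_{n-1}$.
\end{defi}

A product of $\sigma$-positive braids is $\sigma$-positive, so $<$ is transitive. We quote one result about this relation, due to Dehornoy~\cite{Deh94}; see~\cite{Larue} for a short proof. It is used only in the corollaries of Section~\ref{SS:Main}.

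\begin{propA}
The trivial braid is not $\sigma$-positive.
\end{propA}

\subsection{Dual braid monoids}

For $1\le p<q$, let
\[
a_{p,q}=(\sigma_p\cdots\sigma_{q-2})\,\sigma_{q-1}\,(\sigma_p\cdots\sigma_{q-2})\inv.
\]
The monoid~$\BKL n$ is the submonoid of~$B_n$ generated by the~$a_{p,q}$ with $q\le n$. It is included in~$N_n$. Put $\delta_n=\sigma_1\cdots\sigma_{n-1}$, and $\phi_n(\beta)=\delta_n\,\beta\,\delta_n\inv$ for $\beta$ in~$B_n$. For $x,y$ in~$\BKL n$, we say that $x$ \emph{right-divides}~$y$, or that $y$ is a \emph{left-multiple} of~$x$, if $yx\inv$ lies in~$\BKL n$. The following facts belong to the standard Garside structure of~$\BKL n$.

\begin{prop}[\cite{BKL}, see also~\cite{Bessis}]
\label{P:BKL}
Let $n\ge2$.

$(i)$ The monoid~$\BKL n$ is presented by the relations
\begin{align}
\label{E:Comm}
a_{p,q}\,a_{r,s}&=a_{r,s}\,a_{p,q}&&\text{for $p<q<r<s$ or $p<r<s<q$,}\\
\label{E:Triangle}
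a_{p,q}\,a_{q,r}&=a_{q,r}\,a_{p,r}=a_{p,r}\,a_{p,q}&&\text{for $p<q<r$.}
\end{align}

$(ii)$ Any two elements of~$\BKL n$ have a left-lcm, that is, a common left-multiple that right-divides all the others. Each braid of~$B_n$ can be written in the form~$xy\inv$, and also in the form~$x\inv y$, with $x,y$ in~$\BKL n$.

$(iii)$ The map~$\phi_n$ restricts to an automorphism of~$\BKL n$, given by
\begin{equation}
\label{E:Phi}
\phi_n(a_{p,q})=a_{p+1,q+1}\quad\text{for $q<n$},\qquad \phi_n(a_{p,n})=a_{1,p+1}.
\end{equation}
\end{prop}

By~$(i)$, all expressions of an element of~$\BKL n$ as a product of generators have the same length.

For $1\le p\le q$, let $B_{[p,q]}$ be the group generated by $\sigma_p,\dots,\sigma_{q-1}$, and let $\BKL{[p,q]}$ be the monoid generated by the~$a_{r,s}$ with $p\le r<s\le q$. Both are trivial for $p=q$.

\begin{lemm}
\label{L:Basic}
Assume $1\le p\le q\le n$.

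$(i)$ Each braid of~$B_{[p,q]}$ has the form~$xy\inv$ with $x,y$ in~$\BKL{[p,q]}$.

$(ii)$ If $x,y$ lie in~$\BKL n$ and $xy$ lies in~$\BKL{[p,q]}$, then $x$ and~$y$ lie in~$\BKL{[p,q]}$.

$(iii)$ For $p<n$ and $x$ in~$\BKL{[p,n-1]}$, the generator~$a_{p,n}$ right-divides~$a_{p,n}\,x$.
\end{lemm}

\begin{proof}
$(i)$ Apply $\phi_n^{p-1}$ to a fraction in~$B_{q-p+1}$.

$(ii)$ The relations \eqref{E:Comm} and~\eqref{E:Triangle} preserve the set of indices occurring in a word.

$(iii)$ We can move~$a_{p,n}$ to the right across each generator of~$\BKL{[p,n-1]}$, using $a_{p,n}\,a_{r,s}=a_{r,s}\,a_{p,n}$ for $p<r<s<n$, and $a_{p,n}\,a_{p,s}=a_{s,n}\,a_{p,n}$ for $p<s<n$.
\end{proof}

\subsection{The $\phi_n$-splitting}

The splitting was introduced in~\cite{F:SR}, on the model of~\cite{Deh08}. For completeness we check that it is well defined.

\begin{defi}
A braid of~$\BKL n$ is \emph{$n$-reduced} if no generator~$a_{r,s}$ with $s<n$ right-divides it. In particular, all braids of~$\BKL2$ are $2$-reduced.
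\end{defi}

Let $n\ge3$ and $\beta\in\BKL n$. Two right-divisors of~$\beta$ that lie in~$\BKL{n-1}$ have a common left-multiple in~$\BKL{n-1}$. By Lemma~\ref{L:Basic}$(ii)$, their left-lcm in~$\BKL n$ lies in~$\BKL{n-1}$ too, and it right-divides~$\beta$. Hence a longest right-divisor of~$\beta$ in~$\BKL{n-1}$ is a left-multiple of all the others. We call it the \emph{tail} of~$\beta$, denote it by~$\beta_1$, and write
\[
\beta=\widehat\beta\,\beta_1,\qquad \beta'=\phi_n\inv(\widehat\beta).
\]
The braid~$\widehat\beta$ is the \emph{head} of~$\beta$. A head is always $n$-reduced, and $\beta$ is $n$-reduced exactly when $\beta_1=1$. Let $\beta_2,\beta_3,\dots$ be the tails of $\beta',\beta'',\dots$

The sequence $\beta,\beta',\beta'',\dots$ reaches~$1$. Indeed, if $\beta\ne1$, some generator~$a$ right-divides~$\beta$, and one of $a$, $\phi_n\inv(a)$, $\phi_n^{-2}(a)$ lies in~$\BKL{n-1}$ by~\eqref{E:Phi}. So $\beta_1,\beta_2,\beta_3$ are not all trivial, and $\beta'''$ is shorter than~$\beta$.

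\begin{defi}
The \emph{breadth} of~$\beta$ is the largest~$b$ with $\beta_b\ne1$, and the \emph{$\phi_n$-splitting} of~$\beta$ is $(\beta_b,\dots,\beta_1)$. The trivial braid has breadth~$0$ and an empty splitting.
\end{defi}

\begin{lemm}
\label{L:Second}
Assume that $n\ge3$ and that $\gamma$ is $n$-reduced. If $a_{r,s}$ right-divides~$\gamma_2$, then $a_{r+1,s+1}$ right-divides~$\gamma$. In particular, $\gamma_2$ is $(n-1)$-reduced.
\end{lemm}

\begin{proof}
As $\gamma_2$ right-divides~$\gamma'$, the braid $\phi_n(\gamma_2)$ right-divides~$\phi_n(\gamma')$, which is~$\gamma$. Now apply~\eqref{E:Phi}.
\end{proof}

\section{The rotating ordering}
\label{S:Rotating}

Following~\cite{F:WO}, we turn the statement of Theorem~1 into the definition of a second ordering.

\subsection{Comparing splittings}

\begin{defi}
On~$\BKL2$, put $\sigma_1^i\SL2\sigma_1^j$ for $i<j$. For $n\ge3$ and distinct $\beta,\gamma$ in~$\BKL n$, put $\beta\SL n\gamma$ if $\beta_t\SL{n-1}\gamma_t$ holds for the largest~$t$ with $\beta_t\ne\gamma_t$.
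\end{defi}

By induction on~$n$, the relation~$\SL n$ is a linear ordering with least element~$1$. It follows that a braid of smaller breadth is $\SL n$-smaller. So $\SL n$ compares splittings first by length and then lexicographically, which is the $\ShortLex$ rule of Theorem~1.

\begin{lemm}
\label{L:Rec}
Assume $n\ge3$ and $\beta\SL n\gamma$. Then one of the following holds:

$(a)$ $\widehat\beta=\widehat\gamma$ and $\beta_1\SL{n-1}\gamma_1$;

$(b)$ $\widehat\beta\SL n\widehat\gamma$ and $\beta'\SL n\gamma'$.

\noindent If $\gamma$ is $n$-reduced, then $(b)$ holds.
\end{lemm}

\begin{proof}
The sequences of tails attached to~$\widehat\beta$ and~$\beta'$ are $(\dots,\beta_3,\beta_2,1)$ and $(\dots,\beta_3,\beta_2)$, and likewise for~$\gamma$. So $(a)$ holds if the index~$t$ of the definition is~$1$, and $(b)$ holds otherwise. When $\gamma_1=1$, case~$(a)$ is impossible.
\end{proof}

\subsection{Parabolic submonoids}

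The next lemma will allow us to apply the induction hypothesis to braids about which we know only the strands they involve.

\begin{lemm}
\label{L:Parabolic}
Assume $n\ge2$ and $1\le p\le n$. If $\beta$ lies in~$\BKL{[p,n]}$, and $\gamma$ is an $n$-reduced braid of~$\BKL n$ that does not lie in~$\BKL{[p,n]}$, then $\beta\SL n\gamma$ holds.
\end{lemm}

\begin{proof}
We argue by induction on~$n$. For $p=1$ there is no such~$\gamma$, and for $p=n$ we have $\beta=1\ne\gamma$. This covers $n=2$.

Assume $1<p<n$. By Lemma~\ref{L:Basic}$(ii)$, the head of~$\beta$ lies in~$\BKL{[p,n]}$, so $\beta'$ lies in~$\BKL{[p-1,n-1]}$. Thus $\beta_2=\beta'$, and $\beta$ has breadth at most~$2$. If $\gamma$ has breadth at least~$3$, we are done. Otherwise we have $\gamma=\phi_n(\gamma_2)$, so $\gamma_2$ does not lie in~$\BKL{[p-1,n-1]}$. It is $(n-1)$-reduced by Lemma~\ref{L:Second}. The induction hypothesis gives $\beta_2\SL{n-1}\gamma_2$, whence $\beta\SL n\gamma$.
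\end{proof}

\subsection{The main result}
\label{SS:Main}

All results announced in the introduction follow from the next statement.

\begin{thrm}
\label{T:Main}
For $n\ge2$ and $\beta,\gamma$ in~$\BKL n$, if $\beta\SL n\gamma$ holds, then $\beta\inv\gamma$ is $\sigma$-positive.
\end{thrm}

We first draw the consequences. None of them is used in Sections~\ref{S:Key} and~\ref{S:Proof}.

\begin{coro}[Property~C]
A braid other than~$1$ is $\sigma$-positive or $\sigma$-negative.
\end{coro}

\begin{proof}
Write the braid as~$\beta\inv\gamma$ with $\beta\ne\gamma$ in~$\BKL n$. One of $\beta\SL n\gamma$ and $\gamma\SL n\beta$ holds, and Theorem~\ref{T:Main} applies.
\end{proof}

\begin{coro}
\label{C:Coincide}
For $n\ge2$, the relations $\SL n$ and~$<$ agree on~$\BKL n$. Hence Theorem~1 is true.
\end{coro}

\begin{proof}
By Theorem~\ref{T:Main}, $\beta\SL n\gamma$ implies $\beta<\gamma$. If $\beta\SL n\gamma$ fails, we have $\gamma=\beta$ or $\gamma\SL n\beta$, hence $\gamma=\beta$ or $\gamma<\beta$. Then $\beta<\gamma$ would give $\beta<\beta$, contradicting Property~A. Theorem~1 is obtained by replacing $\SL n$ and~$\SL{n-1}$ with~$<$ in the definition of~$\SL n$.
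\end{proof}

\begin{coro}
For $n\ge2$, the set $(\BKL n,<)$ is well-ordered, of type~$\omega^{\omega^{n-2}}$.
\end{coro}

\begin{proof}
The $\ShortLex$-extension of a well-ordering of infinite type~$\lambda$ is a well-ordering of type~$\lambda^\omega$. By Theorem~1 and induction, $(\BKL n,<)$ is therefore well-ordered, of type at most~$\omega^{\omega^{n-2}}$.

The reverse inequality is deduced in~\cite{F:WO} from the order type of~$B_n^+$, computed in~\cite{Burckel}. Here is a direct argument. Call a subset~$X$ of~$\BKL n$ \emph{spaced} if $x\inv\tilde x$ lies in~$\sigma_{n-1}N_n$ for all $x<\tilde x$ in~$X$. The set~$\BKL2$ is spaced, of type~$\omega$. So it suffices, given $n\ge3$ and a spaced subset~$Y$ of~$\BKL{n-1}$ of type~$\mu$, to find a spaced subset of~$\BKL n$ of type at least~$\mu^\omega$.

Let $X$ be a spaced subset of~$\BKL n$. Put $F(x,y)=\phi_n(x\,\sigma_{n-1}\,y)$ and $G(X)=\{1\}\cup F(X\times Y)$. For $x,\tilde x$ in~$X$ and $y,\tilde y$ in~$Y$, we have
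\begin{align*}
F(x,y)&=\delta_n\,x\,\delta_{n-1}\inv\,\phi_n(y)\in\delta_nN_n,\\
F(x,y)\inv F(x,\tilde y)&=\phi_n(y\inv\tilde y)\in\sigma_{n-1}N_n&&\text{if $y<\tilde y$},\\
F(x,y)\inv F(\tilde x,\tilde y)&=\delta_n\,y\inv(\sigma_{n-1}\inv x\inv\tilde x)\,\delta_{n-1}\inv\,\phi_n(\tilde y)\in\delta_nN_n&&\text{if $x<\tilde x$}.
\end{align*}
From $\delta_n=\sigma_{n-1}\delta_n\sigma_{n-2}\inv$ we get $\delta_nN_n\subseteq\sigma_{n-1}N_n$. Hence $F$ is increasing for the lexicographic ordering of $X\times Y$, and $G(X)$ is spaced. The sets~$G^k(\{1\})$ thus form an increasing chain of spaced sets, the $k$th of which has type at least~$\mu^k$. Their union is the required set.
\end{proof}

\section{The Key Lemma}
\label{S:Key}

\subsection{The sets $S_{q,n}$}

We keep track of the letters that follow the last~$\sigma_{n-1}$ in a $\sigma_{n-1}$-positive word.

\begin{defi}
For $1\le q<n$, put $S_{q,n}=N_n\,\sigma_{n-1}\,B_{[q,n-1]}$.
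\end{defi}

\begin{lemm}
\label{L:S}
$(i)$ Each braid of~$S_{q,n}$ is $\sigma_{n-1}$-positive, and each $\sigma_{n-1}$-positive braid lies in~$S_{1,n}$.

$(ii)$ We have $S_{q,n}=N_n\,\delta_n\,B_{[q,n-1]}$.

$(iii)$ For $1\le r<n-1$, we have $N_n\,\phi_n(S_{r,n-1})\subseteq S_{r+1,n}$.
\end{lemm}

\begin{proof}
The first half of~$(i)$ is clear; for the second, cut a $\sigma_{n-1}$-positive word at its last~$\sigma_{n-1}$. Point~$(ii)$ holds because $\delta_n=\delta_{n-1}\sigma_{n-1}$ and $\delta_{n-1}$ is invertible in~$N_n$. Point~$(iii)$ holds because $\phi_n(\sigma_i)=\sigma_{i+1}$ for $i\le n-2$.
\end{proof}

\subsection{The induction}

\begin{prop}[Key Lemma]
\label{P:Key}
Assume that $n\ge2$, that $\beta\SL n\gamma$ holds, and that $\gamma$ is $n$-reduced. Then there exists~$q$ such that $a_{q,n}$ right-divides~$\gamma$ and $\beta\inv\gamma$ lies in~$S_{q,n}$.
\end{prop}

\begin{proof}
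We use induction on~$n$ and, for fixed~$n$, on the breadth of~$\gamma$. For $n=2$, both $\gamma$ and~$\beta\inv\gamma$ are positive powers of~$\sigma_1$, and we take $q=1$.

Assume $n\ge3$. We first observe that the conclusion holds as soon as we can write
\begin{equation}
\label{E:Goal}
\beta\inv\gamma=z\cdot\phi_n(y\inv\gamma_2)\quad\text{with $z\in N_n$, $y\in\BKL{n-1}$, and $y\SL{n-1}\gamma_2$.}
\end{equation}
Indeed, $\gamma_2$ is $(n-1)$-reduced by Lemma~\ref{L:Second}. So the result for $n-1$ strands provides~$r$ such that $a_{r,n-1}$ right-divides~$\gamma_2$ and $y\inv\gamma_2$ lies in~$S_{r,n-1}$. By Lemmas~\ref{L:Second} and~\ref{L:S}$(iii)$, we can then take $q=r+1$.

Let $\xi$ and~$\eta$ be the heads of~$\beta'$ and~$\gamma'$. We have $\beta=\phi_n(\xi\,\beta_2)\,\beta_1$ and $\gamma=\phi_n(\eta\,\gamma_2)$, whence
\begin{equation}
\label{E:Quotient}
\beta\inv\gamma=\beta_1\inv\,\delta_n\,\beta_2\inv\cdot\xi\inv\eta\cdot\gamma_2\,\delta_n\inv.
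\end{equation}
Lemma~\ref{L:Rec} gives $\beta'\SL n\gamma'$. Applied once more, to~$\beta'$ and~$\gamma'$, it leaves two cases.

\smallskip
\noindent\textbf{Case 1:} $\xi=\eta$ and $\beta_2\SL{n-1}\gamma_2$. Then \eqref{E:Quotient} has the form~\eqref{E:Goal}, with $z=\beta_1\inv$ and $y=\beta_2$.

\smallskip
\noindent\textbf{Case 2:} $\xi\SL n\eta$. Being a head, $\eta$ is $n$-reduced. Its sequence of tails is $(\dots,\gamma_4,\gamma_3,1)$, so its breadth is smaller than that of~$\gamma$. By the induction hypothesis and Lemma~\ref{L:S}$(ii)$, there exists~$p$ such that $a_{p,n}$ right-divides~$\eta$ and
\[
\xi\inv\eta=u\,\delta_n\,w\quad\text{with $u\in N_n$ and $w\in B_{[p,n-1]}$.}
\]
Substituting in~\eqref{E:Quotient}, we find
\begin{equation}
\label{E:Case2}
\beta\inv\gamma=v\cdot\phi_n(w\,\gamma_2),\quad\text{where $v=\beta_1\inv\,\delta_n\,\beta_2\inv\,u$ is $\sigma_{n-1}$-positive.}
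\end{equation}

Suppose first that $\gamma_2$ does not lie in~$\BKL{[p,n-1]}$. Using Lemma~\ref{L:Basic}$(i)$, write $w=xy\inv$ with $x,y$ in~$\BKL{[p,n-1]}$. As $\gamma_2$ is $(n-1)$-reduced, Lemma~\ref{L:Parabolic} gives $y\SL{n-1}\gamma_2$. Moreover $\phi_n(x)$ lies in~$\BKL n$, hence in~$N_n$. So \eqref{E:Case2} has the form~\eqref{E:Goal}, with $z=v\,\phi_n(x)$.

Suppose now that $\gamma_2$ lies in~$\BKL{[p,n-1]}$. By Lemma~\ref{L:Basic}$(iii)$, the generator~$a_{p,n}$ right-divides~$\eta\,\gamma_2$. Applying~$\phi_n$, we see that $a_{1,p+1}$ right-divides~$\gamma$. As $\gamma$ is $n$-reduced, this forces $p=n-1$, and then $w$ and~$\gamma_2$ are trivial. Thus $a_{1,n}$ right-divides~$\gamma$, and $\beta\inv\gamma$ equals~$v$, which lies in~$S_{1,n}$ by Lemma~\ref{L:S}$(i)$. We take $q=1$.
\end{proof}

\begin{exam}
Take $n=4$, $\beta=a_{1,4}$, and $\gamma=a_{1,3}\,a_{2,4}$. The splittings are $(a_{2,3},1,1)$ and $(a_{1,3},a_{1,3},1)$. We are in Case~2, with $\xi=a_{3,4}$, $\eta=a_{2,4}$, $p=2$, and $\xi\inv\eta=\sigma_1\inv\,\delta_4\,\sigma_2^{-2}$. The factor $w=\sigma_2^{-2}$ would become~$\sigma_3^{-2}$ under~$\phi_4$. But $\gamma_2=a_{1,3}$ does not lie in~$\BKL{[2,3]}$, so $\sigma_2^2\SL3\gamma_2$ holds, and indeed $w\,\gamma_2=\sigma_1\sigma_2\sigma_1^{-3}$ is $\sigma_2$-positive. We obtain $\beta\inv\gamma=\delta_4\,\sigma_1\inv\cdot\sigma_2\sigma_3\sigma_2^{-3}$, a braid of~$S_{2,4}$.
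\end{exam}

\section{Proof of the main result}
\label{S:Proof}

It remains to drop the assumption that $\gamma$ is $n$-reduced.

\begin{proof}[Proof of Theorem~\ref{T:Main}]
We argue by induction on~$n$, the case $n=2$ being clear. Assume $n\ge3$ and $\beta\SL n\gamma$, and write
\[
\beta\inv\gamma=\beta_1\inv\cdot\widehat\beta\inv\widehat\gamma\cdot\gamma_1.
\]
In case~$(a)$ of Lemma~\ref{L:Rec}, this braid is~$\beta_1\inv\gamma_1$, which is $\sigma$-positive by the induction hypothesis. In case~$(b)$, the Key Lemma applies to~$\widehat\beta$ and~$\widehat\gamma$, so the middle factor is $\sigma_{n-1}$-positive. The two other factors lie in~$B_{n-1}$, hence $\beta\inv\gamma$ is $\sigma_{n-1}$-positive.
\end{proof}

By Corollary~\ref{C:Coincide}, this completes the proof of Theorem~1.

\begin{rema}
For $q\le n-2$, the set~$S_{q,n}$ contains the braids called $\sigma$-positive of type~$a_{q,n}$ in~\cite{F:WO}. There, the final factor must be a dangerous braid, which is a particular kind of element of~$B_{[q,n-1]}$. The commutation in Lemma~\ref{L:Basic}$(iii)$ also appears in the earlier proof: it is used in~\cite{F:SR} to find a barrier in each entry of a splitting where one is needed. Barriers are then assembled into a ladder, through which the dangerous braid is moved letter by letter. In Case~2 above, moving~$w$ through~$\gamma_2$ is instead an instance of the Key Lemma for $n-1$ strands. Allowing all of~$B_{[q,n-1]}$ has a second benefit: $S_{1,n}$ becomes the set of all $\sigma_{n-1}$-positive braids, so runs of entries equal to~$a_{n-2,n-1}$ need no separate treatment.
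\end{rema}

\end{document}
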